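\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\WW}{\mathrm{WW}}
\newcommand{\opt}{\mathrm{opt}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Dimension-free rearrangement inequalities]{Dimension-free rearrangement inequalities on the lattice graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $\R^d$, the P\'olya-Szeg\H{o} inequality $\|\nabla f^*\|_p^p \leq K \|\nabla f\|_p^p$ holds with $K=1$. On the lattice graph $\Z^d$ a rearrangement is given by a labelling of the vertices, and in general some loss is unavoidable. Gupta and Steinerberger proved $K \leq 2$ for the Wang-Wang labelling of $\Z^2$ and suggested $K \leq d$ for $\Z^d$. We prove that this labelling has $K<d$ for all $d \geq 2$ and $p<\infty$, and that $K \leq Cp^2$ independently of the dimension. Conversely, every labelling has $K \geq d(1-e^{-cp/d})$. The best constant among all labellings therefore tends to $d$ as $p \to \infty$, and it always lies between $c\min\{p,d\}$ and $C\min\{p,d\}^2$. The main tool is a robust form of the vertex-isoperimetric inequality in $\Z^d$.
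\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rearrangements.}
Passing from a nonnegative function on $\R^d$ to its symmetric decreasing rearrangement does not increase the $L^p$ norm of the gradient. This is the P\'olya-Szeg\H{o} inequality \cite{baernstein,liebloss}, and its constant is $1$ for all $p$ and $d$. We ask how much of this survives on the lattice graph $\Z^d$, where $x \sim y$ if $\|x-y\|_1=1$ and
$$ \|\nabla f\|_p^p = \sum_{x \sim y} |f(x)-f(y)|^p, $$
each edge being counted once. The notion of rearrangement is that of Pruss \cite{pruss}.

\begin{definition}
A \emph{labelling} is a bijection $\eta:\N \to \Z^d$. If $f:\Z^d \to \R$ vanishes at infinity, then $f^*(\eta(k))$ is the $k$-th largest value of $|f|$. For $1 \leq p<\infty$, we write $K_{p,d}(\eta)$ for the smallest $K$ such that $\|\nabla f^*\|_p^p \leq K\|\nabla f\|_p^p$ for all such $f$, and we set $K^{\opt}_{p,d}=\inf_\eta K_{p,d}(\eta)$.
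\end{definition}

On $\Z$ one can achieve $K=1$ \cite{hajaiej}. On $\Z^2$ the spiral labelling achieves $K=1$ for $p=1$ \cite{stein}, but Hajaiej, Han and Hua \cite{hhh} showed that no labelling does so for $p=2$. (They also construct a symmetrization with constant $1$. Its level sets depend on $f$, so it does not come from a labelling.) The best upper bounds we know of are those of \cite{gs}, see also \cite{thesis}. They involve the labelling with which Wang and Wang \cite{wang} solved the vertex-isoperimetric problem. We recall it in \S\ref{sec:ww} and denote its constant by $K^{\WW}_{p,d}$.

\begin{theorem}[Gupta, Steinerberger \cite{gs}]\label{thm:gs}
For all $1 \leq p<\infty$ we have $K^{\WW}_{p,2} \leq 2$. In dimension $d$ we have $K^{\WW}_{p,d} \leq c_d^{\,p}$ for some $c_d$ depending on $d$.
\end{theorem}

The constant $c_d$ is not specified there. The authors suggest $c_d=d^{1/p}$, and they pose the planar case of the following question.

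\begin{quote}
\textbf{Problem.} How large is $K^{\opt}_{p,d}$, and which labellings attain it?
\end{quote}

Throughout the paper, $c$ and $C$ are positive universal constants that may change from line to line, and $X \asymp Y$ means $cY \leq X \leq CY$.

\subsection{Wang-Wang Rearrangement.}
Our first result confirms the suggested bound. It also shows that this bound, and in particular the constant $2$ in Theorem \ref{thm:gs}, is not sharp for any finite $p$.

\begin{theorem}\label{thm:d}
For each $d \geq 2$ there is $\epsilon_d>0$ such that, for all $1 \leq p<\infty$,
$$ K^{\WW}_{p,d} \leq \frac{d}{1+\epsilon_d^{\,p}}. $$
In particular, $\|\nabla f^*\|_p \leq d^{1/p}\|\nabla f\|_p$ for the Wang-Wang rearrangement on $\Z^d$.
\end{theorem}

The bound $K^{\WW}_{p,d} \leq d$ is not difficult: it is the planar argument of \cite{gs}, with the remark that a vertex has at most $d$ neighbours closer to the origin. Our main result is that the dependence on $d$ can be removed altogether.

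\begin{theorem}\label{thm:main}
For all $d \geq 1$ and $1 \leq p<\infty$ we have $K^{\WW}_{p,d} \leq Cp\min\{p,\log 2d\}$. In particular, in every dimension the Wang-Wang rearrangement satisfies
$$ \|\nabla f^*\|_p \leq \Big(1+\frac{C\log 2p}{p}\Big)\|\nabla f\|_p. $$
\end{theorem}

\subsection{Arbitrary Rearrangements.}
No other labelling is much better.

\begin{theorem}\label{thm:lower}
For every labelling $\eta$ of $\Z^d$ and all $1 \leq p<\infty$,
$$ K_{p,d}(\eta) \geq d\,(1-e^{-cp/d}). $$
\end{theorem}

Since $d(1-e^{-cp/d}) \geq \frac12\min\{cp,d\}$, the three theorems combine as follows.

\begin{corollary}\label{cor}
For all $d \geq 1$ and $1 \leq p<\infty$,
$$ c\min\{p,d\} \leq K^{\opt}_{p,d} \leq K^{\WW}_{p,d} \leq \min\{d,Cp^2\}. $$
For fixed $d$, both $K^{\opt}_{p,d}$ and $K^{\WW}_{p,d}$ tend to $d$ as $p \to \infty$.
\end{corollary}

Thus $d$ is the best constant that does not depend on $p$, whichever labelling is used, and $K^{\opt}_{p,d} \asymp d$ for $p \geq d$. Once $\min\{p,d\}$ exceeds a universal constant, the loss in the inequality between the norms is determined up to a universal factor:
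$$ (K^{\opt}_{p,d})^{1/p}-1 \;\asymp\; (K^{\WW}_{p,d})^{1/p}-1 \;\asymp\; \frac{\log\min\{p,d\}}{p}. $$
This is not a complete solution of the Problem. We expect that $K^{\WW}_{p,d} \asymp \min\{p,d\}$, but for $p<d$ our bounds on $K$ differ by a factor $\min\{p,\log 2d\}$. We also do not identify an exactly optimal labelling for given $p$ and $d$.

\subsection{A robust isoperimetric inequality.}
For finite $A \subset \Z^d$, let $\partial_V A$ be the set of vertices outside $A$ with a neighbour in $A$, and let $N(A)=A \cup \partial_V A$. Put
$$ \partial_d(a)=\min_{|A|=a}|\partial_V A|, \qquad N_d(a)=a+\partial_d(a). $$
Let $V_d(r)$ be the number of $x \in \Z^d$ with $\|x\|_1 \leq r$. For $a \geq 1$ define
$$ r_d(a)=\min\{r \geq 1: V_d(r) \geq a\}, \qquad D_d(a)=\min\{d,r_d(a)\}. $$
Given finite sets $A \subseteq B$, we always write $a=|A|$ and $b=|B|$. An edge from $A$ to $\Z^d \setminus B$ is called \emph{bad}, and $m(A,B)$ is the number of bad edges. Clearly $N_d(a)-b \leq m(A,B)$. A typical boundary vertex of a ball has about $D_d(a)$ neighbours in the ball, and nearly all of this factor can be gained for arbitrary sets.

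\begin{theorem}\label{thm:robust}
Let $\emptyset \neq A \subseteq B \subset \Z^d$ be finite and $D=D_d(a)$. For all $L \geq 1$,
$$ N_d(a)-b \leq \frac{CL\min\{L,\log 2D\}}{D}\, m(A,B)+e^{-L}\partial_d(a). $$
\end{theorem}

We will take $L=2p$, so the exponentially small error is essential. It forces us to work with the exact profile $N_d$ instead of an asymptotic formula for it. Stability results for vertex isoperimetry in the cube were proved in \cite{kl,pr}. They describe the structure of near-minimizers and are not used here.

\subsection{Structure of the paper.}
\begin{enumerate}
\item \S\ref{sec:ww} recalls the Wang-Wang labelling and expresses $\|\nabla f\|_p^p$ through bad edges between pairs of level sets.
\item \S\ref{sec:profile} shows that $\partial_d$ is almost linear over a long range of volumes.
\item \S\ref{sec:repair} uses this to remove the bad edges in a few coordinate directions at a small cost.
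\item \S\ref{sec:robust} iterates this and adds an entropy argument to prove Theorem \ref{thm:robust}.
\item \S\ref{sec:upper} proves Theorems \ref{thm:d} and \ref{thm:main}.
\item \S\ref{sec:lower} proves Theorem \ref{thm:lower} and is independent of \S\S\ref{sec:profile}--\ref{sec:upper}.
\end{enumerate}

\section{The Wang-Wang labelling and a coarea formula}\label{sec:ww}

\subsection{The labelling.}
For $x \in \Z^d$ put $(\sigma_i,\xi_i)=(1,x_i-1)$ if $x_i>0$, and $(\sigma_i,\xi_i)=(0,-x_i)$ otherwise. The \emph{word} of $x$ is $(\sigma_d,\dots,\sigma_1,\xi_1,\dots,\xi_d)$. Its letters add up to $\|x\|_1$. The Wang-Wang labelling lists the points by increasing norm, and points of equal norm by lexicographically decreasing word. In the plane it begins
$$ (0,0),\ (0,1),\ (1,0),\ (-1,0),\ (0,-1),\ (1,1),\ (-1,1),\ (0,2),\ (2,0),\ \dots $$
Let $I_a$ consist of the first $a$ points.

\begin{theorem}[Wang, Wang \cite{wang}]\label{thm:ww}
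For every $a$ we have $N(I_a)=I_{N_d(a)}$.
\end{theorem}

The earliest neighbour of a point $y \neq 0$ is obtained by lowering the last nonzero letter of its word by one. We call it the \emph{parent} of $y$. (This is the comparison tree of \cite{gs}.) For $a \geq 1$, the set $N(I_a)$ consists of the origin and the children of the points of $I_a$. Every point has a child, so $\partial_d$ is nondecreasing. It is also subadditive, since two sets can be placed far apart. Finally, $V_d(r)$ is a polynomial in $r$ with leading coefficient $|B_1^d|=2^d/d!$, the volume of the unit $\ell^1$-ball. By monotonicity, for fixed $d$,
\begin{equation}\label{eq:asymp}
\partial_d(a)=(1+o(1))\,d\,|B_1^d|^{1/d}a^{1-1/d} \qquad \text{as } a \to \infty.
\end{equation}

\begin{lemma}\label{lem:pair}
If $\emptyset \neq A \subseteq B$, then $m(A,B) \geq (N_d(a)-b)_+$ and
$$ m(I_a,I_b) \leq \min\{d,r_d(a)+1\}\,(N_d(a)-b)_+. $$
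\end{lemma}

\begin{proof}
The outer endpoints of the bad edges form the set $N(A)\setminus B$, which gives the first claim. For the pair $I_a \subseteq I_b$ this set has $(N_d(a)-b)_+$ points. If $y$ is one of them, then its neighbours in $I_a$ precede it and are therefore closer to the origin. There are at most $\min\{d,\|y\|_1\}$ such neighbours.
\end{proof}

\subsection{Pairs of level sets.}
Since $\|\nabla|f|\|_p \leq \|\nabla f\|_p$, we may assume $f \geq 0$. Put $A_t=\{f>t\}$ and $a(t)=|A_t|$. For $p>1$ let $\nu$ be the measure $p(p-1)(t-s)^{p-2}\,ds\,dt$ on $\{0<s<t\}$. For $p=1$ let $\nu$ be the measure $dt$ on the diagonal $\{0<s=t\}$. In both cases $\nu\{\alpha \leq s \leq t<\alpha'\}=(\alpha'-\alpha)^p$. Summing over edges, we get for the Wang-Wang rearrangement
\begin{equation}\label{eq:coarea}
\|\nabla f\|_p^p=\int m(A_t,A_s)\,d\nu, \qquad \|\nabla f^*\|_p^p=\int m(I_{a(t)},I_{a(s)})\,d\nu.
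\end{equation}
This is a two-level version of the modified coarea formula of \cite{stein,gs}. Error terms will be absorbed by the following lemma.

\begin{lemma}\label{lem:half}
Let $w$ be nondecreasing with $w(0)=0$, and for $\theta>0$ put
$$ G(\theta)=\int w(a(t))\,\one\big[a(s)-a(t) \leq \theta\,\partial_d(a(t))\big]\,d\nu. $$
Then $G(\theta) \leq 2^p\,G(\theta/2)$.
\end{lemma}

\begin{proof}
For $p=1$ the indicator is always $1$. Let $p>1$ and $u=(s+t)/2$. Suppose that $(s,t)$ satisfies the condition for $\theta$. Since $\partial_d(a(u)) \geq \partial_d(a(t))$, one of the pairs $(u,t)$ and $(s,u)$ satisfies it for $\theta/2$. Also $w(a(u)) \geq w(a(t))$. Each of the maps $(s,t)\mapsto(u,t)$ and $(s,t)\mapsto(s,u)$ pushes $\nu$ forward to a measure that is at most $2^{p-1}\nu$.
\end{proof}

\section{The isoperimetric profile of $\Z^d$}\label{sec:profile}

This section collects the estimates on $\partial_d$ that we need. Let
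$$ \phi(s)=s+\sqrt{1+s^2}-1=e^{\arsinh s}-1, $$
so that $\lambda=1+\phi(s)$ solves $\lambda-1/\lambda=2s$. The function $\phi$ is convex, $s \leq \phi(s) \leq 2s$ and $1 \leq \phi' \leq 2$. In particular, $|\phi(\theta s)-\phi(s)| \leq 2|\theta-1|\phi(s)$.

\begin{lemma}\label{lem:ratio}
Let $v>u \geq 0$ be integers and let $g(n)=g_{u,v}(n)$ be the coefficient of $z^n$ in $(1+z)^u(1-z)^{-v}$. Then
$$ \phi\Big(\frac{u}{n+2}\Big) \leq \frac{g(n+1)}{g(n)}-1 \leq \phi\Big(\frac{v}{n+1}\Big). $$
\end{lemma}

\begin{proof}
The sequence $g$ is nondecreasing, and it is a convolution of log-concave sequences. Hence $\lambda_n=g(n+1)/g(n) \geq 1$ is nonincreasing. We have $\lambda_0=u+v$, and differentiating the generating function gives
$$ (n+1)\lambda_n=u+v+(n-1+v-u)/\lambda_{n-1} \qquad (n \geq 1). $$
With $\lambda_{n-1} \geq \lambda_n$ this yields $(n+1)(\lambda_n-1/\lambda_n) \leq 2v$. The identity for $n+1$, with $\lambda_{n+1} \leq \lambda_n$, yields $(n+2)(\lambda_n-1/\lambda_n) \geq u+v+(v-u-2)/\lambda_n \geq 2u$.
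\end{proof}

Since $V_d=g_{d,d+1}$, the ratio $\beta_d(\rho)=\partial_d(V_d(\rho))/V_d(\rho)$ satisfies
\begin{equation}\label{eq:beta}
\phi\Big(\frac{d}{\rho+2}\Big) \leq \beta_d(\rho)=\frac{V_d(\rho+1)}{V_d(\rho)}-1 \leq \phi\Big(\frac{d+1}{\rho+1}\Big).
\end{equation}
Monotonicity and subadditivity give $\partial_d(n) \leq \lceil n/n' \rceil\,\partial_d(n')$. Hence, for all $n$ and $\rho$,
\begin{equation}\label{eq:sub}
\frac{\beta_d(\rho)\,n}{1+n/V_d(\rho)} \leq \partial_d(n) \leq \beta_d(\rho)\,(n+V_d(\rho)).
\end{equation}
Whenever $d$, $a \geq 1$ and $L \geq 1$ are given, we use the notation
$$ r=r_d(a), \quad D=D_d(a), \quad \beta=\phi(d/r), \quad \gamma=D/r=\min\{1,d/r\}, \quad \epsilon=L/D. $$
Note that $\epsilon r=L/\gamma \geq 1$, $\gamma(1+\beta) \asymp \beta$ and $D(1+\beta) \asymp d$. Taking $\rho=r$ and $\rho=r-1$ in \eqref{eq:sub} gives
\begin{equation}\label{eq:crude}
\frac{da}{6r} \leq \partial_d(a) \leq \frac{8da}{r}.
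\end{equation}

\begin{lemma}\label{lem:linear}
There is a universal $C_1$ such that, if $D \geq C_1L$, then $e^{-L}a \geq r$ and
\begin{align}
\partial_d(n) &\leq (1+C\epsilon)\beta\,(n+e^{-L}a) && (n \geq 0), \label{eq:up}\\
\partial_d(n')-\partial_d(n) &\geq (1-C\epsilon)\beta\,(n'-n-e^{-L}a) && (0 \leq n \leq n' \leq e^La), \label{eq:inc}
\end{align}
where $C\epsilon \leq 1/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:beta}, $V_d(\rho+1) \geq (1+\gamma/4)V_d(\rho)$ for $\rho \leq 2r$. So there is $\rho \geq (1-C\epsilon)r \geq r/2$ with $V_d(\rho) \leq e^{-L}a$. As $V_d(\rho) \geq 2\rho+1 \geq r$, this proves the first claim, and \eqref{eq:up} follows from \eqref{eq:beta} and \eqref{eq:sub}. In the same way, $a'=\lfloor e^La \rfloor$ has $r \leq r'=r_d(a') \leq (1+C\epsilon)r$.

Let $k=\lceil C\epsilon d \rceil \leq d/2$ and $g=g_{d-k,d}$. A \emph{cell} is the set of points with a given norm and given first $k$ letters. It is an interval in the labelling. If the remaining letters add up to $i$, then the cell has $g(i)$ points and at least $g(i+1)$ children. By Lemma \ref{lem:ratio},
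$$ g_{u+1,d+1}(i)=g_{u,d+1}(i)+g_{u,d+1}(i-1) \geq \big(1+\tfrac15\min\{1,i/d\}\big)\,g_{u,d+1}(i) $$
for $u<d$ and $i \geq 1$. If the constant in the definition of $k$ is large, it follows that $g(i) \leq g_{d-k,d+1}(i) \leq \frac14e^{-2L}V_d(i)$ for $i \geq r/2$.

Consider a cell that meets $I_{a'}$, so that $i \leq r'$. If $i<r'$, it has at most $g(r'-1) \leq \frac14e^{-2L}a'$ points. If $i=r'$, it is the last cell in the sphere of radius $r'$. Then $a' \geq V_d(r')/2$, and the cell has at most $\frac12e^{-2L}a'$ points. Thus $I_{n'}\setminus I_n$ consists of whole cells and at most $e^{-L}a$ other points. Each of the other points has a child. Counting children with Lemma \ref{lem:ratio} gives
$$ \partial_d(n')-\partial_d(n) \geq \phi\Big(\frac{d-k}{r'+2}\Big)\,(n'-n-e^{-L}a)_+, $$
and the first factor is at least $(1-C\epsilon)\beta$.
\end{proof}

We will split $\Z^d=\Z^j\times\Z^\ell$, where
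\begin{equation}\label{eq:split}
\ell=\Big\lceil\frac{d}{4r}\Big\rceil, \qquad j=d-\ell, \qquad \text{so that} \qquad \frac{1}{4D} \leq \frac{\ell}{d} \leq \frac2D.
\end{equation}
The next lemma compares $\partial_j$ with $\partial_d$. Put $\Theta=(3+\beta)^L$ and $U_q=\Theta^{-q}\gamma a$.

\begin{lemma}\label{lem:section}
If $q \geq C$ and $CqL \leq D \leq e^L$, then $U_q \geq r$ and
\begin{align}
\partial_j(n) &\leq (1+Cq\epsilon)\beta\,(n+U_q) && (n \geq 0), \label{eq:jup}\\
\partial_j(n) &\geq (1+cq\epsilon)\beta\,n && (0 \leq n \leq U_q). \label{eq:jlow}
\end{align}
\end{lemma}

\begin{proof}
The sphere of radius $r$ projects onto the ball of radius $r$ in $\Z^{d-1}$, so $V_j(r) \leq V_d(r)-V_d(r-1) \leq C\gamma V_d(r)$. By \eqref{eq:beta},
$$ V_d(r)=\sum_{t \in \Z^\ell}V_j(r-\|t\|_1) \leq \Big(1+\frac{2(r+1)}{j}\Big)^{\ell}V_j(r) \leq \frac{C}{\gamma}V_j(r). $$
Hence $c\gamma a \leq V_j(r) \leq C(1+\beta)\gamma a$. Moreover, for $r/2 \leq \rho \leq r$,
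$$ \log\frac{V_j(\rho+1)}{V_j(\rho)} \asymp \log(1+\beta) \asymp \gamma\log(3+\beta)=\frac{\log\Theta}{\epsilon r}. $$
So $\rho=r-\lceil Cq\epsilon r \rceil \geq r/2$ satisfies $r \leq V_j(\rho) \leq U_q$. This gives \eqref{eq:jup} by \eqref{eq:beta} and \eqref{eq:sub}. Similarly, $\rho=r-\lfloor cq\epsilon r \rfloor$ satisfies $V_j(\rho) \geq e^LU_q \geq DU_q$. For $1 \leq n \leq U_q$ we then get $\partial_j(n)/n \geq (1-1/D)\,\phi(j/(\rho+2))$. Since $1/D \leq \epsilon$ and $q$ is large, this gives \eqref{eq:jlow}.
\end{proof}

\section{Repairing bad edges}\label{sec:repair}

Think of $a_t$ and $b_t$, for $t \in \Z^\ell$, as the sizes of the sections of $A$ and $B$ parallel to $\Z^j$. Bad edges between different sections are detected by the \emph{defect}
$$ \Delta=\sum_{t \in \Z^\ell}e_t, \qquad e_t=\Big(\max_{t' \sim t}a_{t'}-b_t\Big)_+. $$
We could remove the defect by adding $\Delta$ points to $B$. However, these points make room for new points of $A$. Because the profile is almost linear, the new points recover all but a fraction $C\epsilon$ of the cost.

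\begin{lemma}[Repair Lemma]\label{lem:repair}
There is a universal $C_0 \geq 100C_1$ with the following property. Let $C_0L \leq D \leq e^{L/2}$ and let $j,\ell$ be as in \eqref{eq:split}. Let $(a_t)$ and $(b_t)$ be finitely supported nonnegative integer sequences on $\Z^\ell$ with $\tilde a=\sum a_t \leq a$, $b=\sum b_t$ and
\begin{equation}\label{eq:hyp}
b_t \geq \min\{N_j(a_t),(1+2\beta)a_t\} \qquad \text{for all } t.
\end{equation}
Then $N_d(\tilde a) \leq b+C\epsilon\Delta+Ce^{-L}\beta a$.
\end{lemma}

\begin{proof}
Write $E=e^{-L}\beta a$. We will fix a large universal $q$ in Step 3 and choose $C_0$ afterwards. Until then, constants do not depend on $q$ or $C_0$. Since $N_d(\tilde a) \leq b+\partial_d(a)$ and $N_d(\tilde a) \leq N_d(a)$, we may assume
$$ \Delta \leq CD\beta a \qquad \text{and} \qquad b \leq C(1+\beta)a. $$

\emph{Step 1: sorting.} This is a compression in the sense of \cite{bl}. Since $a_t \leq b_t$,
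$$ \Delta=\sum_{n \geq 1}\big|N(\{t:a_t \geq n\})\setminus\{t:b_t \geq n\}\big|. $$
Replace both sequences by their Wang-Wang rearrangements on $\Z^\ell$. By Theorem \ref{thm:ww} this does not increase $\Delta$. It preserves \eqref{eq:hyp}, whose right-hand side is nondecreasing in $a_t$. We identify each site $t$ with its label, so that $a_t \leq a/t$.

\emph{Step 2: sequences with small support.} Choose $n_1 \leq CL/\gamma$ such that $\big(\frac{1+\beta/2}{1+\beta}\big)^{n_1} \leq e^{-2L}$. Let $\mathcal T$ be the set of sites within distance $n_1$ of the support of $(b_t)$. We claim that, if $|\mathcal T| \leq \Theta^{2q}/\gamma$ and $\Delta \leq CD\beta a$, then
\begin{equation}\label{eq:small}
N_d(\tilde a) \leq b+C_2q\epsilon\Delta+CE
\end{equation}
with a universal $C_2$. Put $U=U_{3q}$. By Lemma \ref{lem:section}, $\partial_j(n) \leq \beta^*(n+U)$ for all $n$, where $\beta^*=(1+Cq\epsilon)\beta \leq 2\beta$. We have $|\mathcal T|U \leq e^{-L}a$. Since $U \geq r \geq 1/\gamma$, we also have $(1+2\beta)|\mathcal T| \leq CE$.

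In one \emph{round} we replace, at all sites simultaneously, $b_t$ by $b_t+e_t$ and $a_t$ by $a_t+e_t/(1+\beta^*)$. This preserves $a_t \leq b_t$. Afterwards, $a_t$ exceeds each neighbouring $b_{t'}$ by at most $e_t/(1+\beta^*)$. If $e_t>0$ and $t'$ is a neighbour that attained the maximum in the definition of $e_t$, then $a_t$ does not exceed $b_{t'}$ at all. So a round multiplies the defect by at most
$$ \frac{2\ell-1}{1+\beta^*} \leq \frac{1+\beta/2}{1+\beta}. $$
After $n_1$ rounds the defect is at most $CE$. At that point $a_t$ and $b_t$ have grown by $\delta_t$ and $(1+\beta^*)\delta_t$, where $\delta_t$ vanishes outside $\mathcal T$ and, by summing a geometric series,
$$ \sum_t\delta_t \leq \frac{\Delta}{1+\beta^*-(2\ell-1)} \leq \frac{2\Delta}{\beta} \leq CDa. $$

We return to the original meaning of $a_t$ and $b_t$. By \eqref{eq:hyp} and \eqref{eq:jup}, $N_j(a_t) \leq b_t+2\beta U$. Subadditivity gives
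$$ N_j(a_t+\lfloor\delta_t\rfloor) \leq b_t+(1+\beta^*)\delta_t+4\beta U\,\one[t \in \mathcal T]. $$
Let $A' \subset \Z^d$ be the set whose section at $t$ is the initial segment of $\Z^j$ with $a_t'=a_t+\lfloor\delta_t\rfloor$ points. The section of $N(A')$ at $t$ has $\max\{N_j(a_t'),\max_{t' \sim t}a'_{t'}\}$ points. With $\delta=\sum\lfloor\delta_t\rfloor \geq \sum\delta_t-|\mathcal T|$, we obtain
$$ N_d(\tilde a+\delta) \leq |N(A')| \leq b+(1+\beta^*)\delta+CE. $$
As $C_0 \leq D \leq e^{L/2}$, we have $\tilde a+\delta \leq e^La$. So \eqref{eq:inc} gives
$$ N_d(\tilde a) \leq b+\big(\beta^*-(1-C\epsilon)\beta\big)\delta+CE. $$
Since $\delta \leq 2\Delta/\beta$, this proves \eqref{eq:small}.

\emph{Step 3: cutting off the tail.} Define
$$ T_0=\lceil\Theta^q/\gamma\rceil, \qquad T_{i+1}=N_\ell(T_i), \qquad S_i=\sum_{t>T_i}b_t, \qquad \tau_i=\sum_{t>T_i}a_t. $$
For $t>T_0$ we have $a_t \leq U_q$. By \eqref{eq:hyp} and \eqref{eq:jlow}, $S_i \geq (1+(1+cq\epsilon)\beta)\tau_i$. If $q$ is large, then \eqref{eq:up} gives, with a universal $c_2>0$,
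\begin{equation}\label{eq:tail}
N_d(\tau_i) \leq (1+(1+C\epsilon)\beta)\tau_i+2E \leq (1-c_2q\epsilon\gamma)S_i+2E.
\end{equation}
Let $\zeta=c_2\gamma/C_2$, which we may assume is at most $1/2$, and let $n_2=\lceil 2L/\zeta \rceil$. By telescoping,
$$ \sum_{i<n_2}(1-\zeta)^{-i-1}\big((1-\zeta)S_i-S_{i+1}\big) \leq b, \qquad \text{while} \qquad \sum_{i<n_2}(1-\zeta)^{-i-1} \geq \frac{e^L}{\zeta}. $$
So there is $i<n_2$ with $S_i-S_{i+1} \leq \zeta S_i+\zeta e^{-L}b \leq \zeta S_i+CE$.

Set $a_t=b_t=0$ for $t>T_i$. This can raise $e_t$ only for $T_i<t \leq T_{i+1}$, and there by at most $b_t$. The new defect is therefore at most $\Delta+\zeta S_i+CE \leq CD\beta a$. The new sequences have $|\mathcal T| \leq T_{n_1+n_2}$, where $n_1+n_2 \leq CL/\gamma$. If $\ell=1$, then $T_{k+1}=T_k+2$. If $\ell \geq 2$, then $\gamma=1$ and $T_{k+1} \leq (2\ell+1)T_k \leq (3+\beta)T_k$. In both cases $|\mathcal T| \leq \Theta^{2q}/\gamma$ once $q$ is large, and we now fix $q$. By \eqref{eq:small},
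$$ N_d(\tilde a-\tau_i) \leq b-S_i+C_2q\epsilon(\Delta+\zeta S_i)+CE. $$
Add \eqref{eq:tail} and use subadditivity. The terms containing $S_i$ cancel, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:robust}}\label{sec:robust}

We write $m=m(A,B)$, and $m_i$ for the number of bad edges in the $i$-th coordinate direction.

\subsection{Iterating the Repair Lemma.}
The induction works best if we measure the cost by the number of points to be deleted from $A$, and truncate the profile for very small sets. Fix $L \geq 1$ and an integer $j_0 \geq 1$, and put
$$ \Lambda_d=\frac{d}{12C_1L}, \quad \widehat N_d(n)=\min\{N_d(n),(1+\Lambda_d)n\}, \quad \omega(A)=\min\{|A|,|\partial_V A|\}. $$

\begin{lemma}\label{lem:iterate}
Let $d \geq j_0/2$ and $A \subseteq B \subset \Z^d$. Suppose that $m_i=0$ for $i \leq j_0$, and that $D_k(a) \leq e^{L/2}$ for $j_0<k \leq d$. Then there is an integer $0 \leq x \leq a$ with $\widehat N_d(a-x) \leq b$ and
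$$ x \leq C_3L\sum_{i}\frac{m_i}{i}+C_3e^{-L/2}\Big(1+\log\frac{2d}{j_0}\Big)\omega(A), $$
where $C_3$ is universal.
\end{lemma}

\begin{proof}
We use induction on $d$. If $A$ is empty or $d \leq j_0$, take $x=0$. Otherwise, recall that $N_d(a) \leq b+m$ and note that $m/d \leq \sum m_i/i$.

If $d<C_1L$, take $x=\min\{m,a\}$. If $r<C_1L$, then $\partial_d(a) \geq 2\Lambda_da$ by \eqref{eq:crude}. In that case either $b \geq (1+\Lambda_d)a$ and we take $x=0$, or $m \geq \Lambda_da$ and we take $x=a$.

Now let $D \geq C_1L$. By \eqref{eq:inc}, lowering the argument of $N_d$ from $\tilde a \leq a$ to $\tilde a-x'$ lowers its value by at least $(1+\beta/2)x'-e^{-L}\beta a/2$. Moreover, $1 \leq e^{-L}\gamma a \leq Ce^{-L}\omega(A)$ by Lemma \ref{lem:linear} and \eqref{eq:crude}. Consequently, if $N_d(\tilde a) \leq b+Y$ with $Y \geq 0$, then $N_d(\tilde a-x') \leq b$ for some integer $0 \leq x' \leq \tilde a$ with
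\begin{equation}\label{eq:convert}
x' \leq C\,YD/d+Ce^{-L}\omega(A).
\end{equation}
If $D<C_0L$, we conclude by taking $\tilde a=a$ and $Y=m$.

If $D \geq C_0L$, split $\Z^d=\Z^j\times\Z^\ell$ as in \eqref{eq:split}, and note that $j \geq d/2$. Apply the induction hypothesis to the sections $A_t \subseteq B_t$ to get integers $x_t$. Put $a_t=|A_t|-x_t$ and $b_t=|B_t|$. Since $\Lambda_j \geq 2\beta$, these satisfy \eqref{eq:hyp}. At least $|A_{t'}|-|B_t|$ bad edges run from the section at $t'$ to an adjacent section at $t$, so $\Delta \leq \sum_{i>j}m_i$. The Repair Lemma and \eqref{eq:convert} give $x'$ with $N_d(a-\sum x_t-x') \leq b$ and
$$ x' \leq \frac{CL}{d}\sum_{i>j}m_i+Ce^{-L}\omega(A) \leq CL\sum_{i>j}\frac{m_i}{i}+Ce^{-L/2}\log\Big(\frac dj\Big)\omega(A). $$
Here we used $\log(d/j) \geq 1/(4D) \geq e^{-L/2}/4$. The constants do not depend on $C_3$, and $\sum_t\omega(A_t) \leq \omega(A)$. So $x=\sum x_t+x'$ satisfies the claim if $C_3$ is large.
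\end{proof}

\begin{proposition}\label{prop:moderate}
Let $\emptyset \neq A \subseteq B \subset \Z^d$, let $M \geq 2$ and suppose that $D \leq M^3$. Then
$$ N_d(a)-b \leq \frac{C\log M\log 2D}{D}\,m+\frac{\partial_d(a)}{M}. $$
\end{proposition}

\begin{proof}
Take $L=C\log M$ with $C$ so large that $e^{L/4} \geq 2D$. We may assume that $b \leq N_d(a)$. We may also assume that $D \geq C_0L$, because $N_d(a)-b \leq m$.

Order the coordinates so that $m_1 \leq \dots \leq m_d$, and put $j_0=\lceil d/D \rceil \leq d/2$. Enlarge $B$ by the outer endpoints of the bad edges in the first $j_0$ directions. The new set has $b' \leq b+2m/D$ points. By Chebyshev's sum inequality, $\sum_{i>j_0}m_i/i \leq (2m/d)\log D$.

Next we check that $D_k(a) \leq D^2 \leq e^{L/2}$ for $j_0<k \leq d$. This is clear if $k \leq D^2$. Otherwise $D=r$ and $d \leq kD$. Since $2^D \geq 3D^3$,
$$ V_k(D^2) \geq 2^{D^2}\binom{k}{D^2} \geq \Big(\frac{2k}{D^2}\Big)^{D^2} \geq (3kD)^D \geq (2d+1)^r \geq a. $$
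Lemma \ref{lem:iterate} now gives $x$ with $\widehat N_d(a-x) \leq b'$ and
$$ x \leq \frac{CL\log 2D}{d}\,m+Ce^{-L/4}\omega(A). $$
As $\Lambda_d \geq 2\beta$, either $N_d(a-x) \leq b'$ or $(1+2\beta)(a-x) \leq b'$. In both cases \eqref{eq:up} and subadditivity give
$$ N_d(a) \leq b'+(1+2\beta)x+2e^{-L}\beta a. $$
Finally, $(1+2\beta)/d \leq C/D$, $\beta a \leq C\partial_d(a)$, and
$$ (1+2\beta)\omega(A) \leq |\partial_V A|+2\beta a \leq b-a+m+2\beta a \leq m+C\partial_d(a). $$
The claim follows if the constant in the definition of $L$ is large.
\end{proof}

\subsection{Large $D$.}
When $D$ is exponentially large in $L$, an error that is polynomially small in $D$ is acceptable, and we can pass to random sections. Let
$$ H(y)=\int_0^y\arsinh\frac1u\,du=y\arsinh\frac1y+\arsinh y, $$
and define $\Phi$ on $(0,\infty)$ by $\Phi(H(1/s))=\phi(s)$. Then $-\Phi'(H(1/s))=s^2\phi'(s)/\arsinh s$ is positive and increases with $s$. So $\Phi$ is decreasing and convex.

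\begin{lemma}\label{lem:entropy}
We have $\log V_d(r) \leq dH(r/d)$. For all $j,n \geq 1$ and $M \geq 2$,
$$ \frac{\partial_j(n)}{n} \geq \Big(1-\frac1M\Big)\,\Phi\Big(\frac{\log n+h_1}{j}\Big), \qquad \text{where } h_1=\log M+3\log 2j+3. $$
\end{lemma}

\begin{proof}
The first claim is the bound $V_d(r) \leq z^{-r}\big(\frac{1+z}{1-z}\big)^d$ at $z=e^{-\arsinh(d/r)}$. For the second, let $\rho \geq 1$ be minimal with $V_j(\rho) \geq Mn$. By \eqref{eq:beta} and \eqref{eq:sub}, $\partial_j(n)/n \geq (1-1/M)\,\phi(j/(\rho+2))$. By \eqref{eq:beta} again,
$$ \log(Mn) \geq \log V_j(\rho-1) \geq \sum_{i=2}^{\rho}\arsinh\frac ji \geq jH\Big(\frac{\rho+2}{j}\Big)-jH\Big(\frac3j\Big). $$
It remains to note that $jH(3/j) \leq 3\log 2j+3$ and that $\Phi$ is decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Let $M=C_4e^{2L}$ with a large universal $C_4$. If $D \leq M$, Proposition \ref{prop:moderate} gives the result. Assume that $D>M$, and put
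$$ s=d/r, \qquad j=\lceil Md/D \rceil=\lceil M\max\{1,s\} \rceil \leq d, \qquad h_0=jH(1/s). $$
Using the tangent to $\Phi$ at $H(1/s)$ in Lemma \ref{lem:entropy}, we get, for all $n \geq 1$,
\begin{equation}\label{eq:tangent}
\partial_j(n) \geq (1-1/M)\,n\,\psi(\log n), \qquad \psi(h)=\beta-\mu(h+h_1-h_0),
\end{equation}
where $\mu=s^2\phi'(s)/(j\arsinh s)$. The formula for $H$ gives $\mu h_0 \leq C(1+s)$, so $\psi(h) \leq C(1+\beta)$ for $h \geq 0$. If $s \leq 1$, then $\mu \leq Cs/M$ and $h_1 \leq C\log M$. If $s \geq 1$, then $\mu \leq 2s/(M\arsinh s)$ and $h_1 \leq C\log M\arsinh s$. In both cases $\mu h_1 \leq C\beta(\log M)/M$.

We claim that all finite $A' \subseteq B' \subset \Z^j$ with $n=|A'| \geq 1$ satisfy
\begin{equation}\label{eq:persection}
\Big(1-\frac1M\Big)^2n\,\psi(\log n) \leq |B'|-n+\frac{CL^2(1+\beta)}{j}\,m(A',B')+\frac{C\beta n}{M}.
\end{equation}
This is trivial if $\psi(\log n) \leq 0$. If $r_j(n)>Mj/s$, then $\psi(\log n) \leq C\beta/M$ by \eqref{eq:tangent} and \eqref{eq:crude}, so it holds as well. In the remaining case $D_j(n) \leq M\min\{j,j/s\} \leq M^3$, and Proposition \ref{prop:moderate} gives
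$$ (1-1/M)\,\partial_j(n) \leq |B'|-n+CL^2\,m(A',B')/D_j(n). $$
Multiply this by $\chi=(1-1/M)\,n\,\psi(\log n)/\partial_j(n) \in (0,1]$. By \eqref{eq:crude}, $\chi/r_j(n) \leq C\psi(\log n)/j$. Hence $\chi/D_j(n) \leq C(1+\beta)/j$, which proves \eqref{eq:persection}.

Now choose a set $S$ of $j$ coordinates uniformly at random. It divides $\Z^d$ into parallel copies of $\Z^j$. Let $X$ be uniform on $A$, and let $n$ be the number of points of $A$ in the copy that contains $X$. Han's inequality \cite{han} states that the entropy of the coordinates of $X$ outside $S$, averaged over $S$, is at least $1-j/d$ times the entropy of $X$. Therefore
$$ \mathbb E\log n \leq \frac jd\log a \leq h_0, \qquad \text{and so} \qquad \mathbb E\,\psi(\log n) \geq \beta-\mu h_1. $$
Sum \eqref{eq:persection} over the sections that meet $A$ and average over $S$. Each bad edge lies inside a section with probability $j/d$, so
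$$ \Big(1-\frac{C\log M}{M}\Big)\beta a \leq b-a+\frac{CL^2}{D}\,m. $$
By \eqref{eq:up}, with $\log M$ in place of $L$, we have $\partial_d(a) \leq (1+C(\log M)/M)\beta a$. If $C_4$ is large, the left-hand side above is thus at least $(1-e^{-L})\partial_d(a)$. Since $\log 2D \geq L$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:d} and Theorem \ref{thm:main}}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:d}]
Lemma \ref{lem:pair} gives $m(I_a,I_b) \leq d\,m(A,B)$. By \eqref{eq:coarea}, this already shows that $K^{\WW}_{p,d} \leq d$.

To improve it, let $e(A)=m(A,A)$ be the size of the edge boundary. We have $e(I_a)<d\,\partial_d(a)$, because some boundary vertex has only one neighbour in $I_a$. Also $e(A) \geq \partial_d(a)$, and $e(A) \geq 2da^{1-1/d}$ by the Loomis-Whitney inequality \cite{lw}. In view of \eqref{eq:asymp}, the ratio $(d\,e(A)-e(I_a))/\partial_d(a)$ is therefore bounded below by a positive number depending only on $d$. Since $m(A,B) \geq e(A)-2d(b-a)$ and $m(I_a,I_b) \leq e(I_a)$, there is $\theta=2^{-k}$, depending only on $d$, such that
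$$ m(I_a,I_b)+\theta\,\partial_d(a)\,\one\big[b-a \leq \theta\,\partial_d(a)\big] \leq d\,m(A,B) $$
for all $A \subseteq B$. Let $G$ be as in Lemma \ref{lem:half} with $w=\partial_d$. Integration gives
$$ \|\nabla f^*\|_p^p+\theta\,G(\theta) \leq d\,\|\nabla f\|_p^p. $$
By Lemma \ref{lem:half} and Lemma \ref{lem:pair}, $G(\theta) \geq \theta^pG(1) \geq \theta^p\|\nabla f^*\|_p^p/d$. So we can take $\epsilon_d=\theta^2/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L=2p$, $\kappa=CL\min\{L,\log 2d\}$ and $w(a)=D_d(a)\partial_d(a)$, with $w(0)=0$. Lemma \ref{lem:pair} and Theorem \ref{thm:robust} give
$$ m(I_a,I_b) \leq 2\kappa\,m(A,B)+2e^{-L}w(a)\,\one\big[b-a \leq \partial_d(a)\big]. $$
Since $e^{-L}<1/4$, Theorem \ref{thm:robust} also gives $w(a) \leq 4\kappa\,m(A,B)$ whenever $b-a \leq \partial_d(a)/2$. Thus $G(1/2) \leq 4\kappa\|\nabla f\|_p^p$. By \eqref{eq:coarea} and Lemma \ref{lem:half},
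$$ \|\nabla f^*\|_p^p \leq 2\kappa\|\nabla f\|_p^p+2e^{-2p}\,2^p\,G(1/2) \leq 10\kappa\|\nabla f\|_p^p. $$
The second statement follows from $(Cp^2)^{1/p} \leq 1+C'(\log 2p)/p$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We test the labelling on two functions of the same large scale, built from a ball and from a ball with its corners cut off. If $K$ is too small, the resulting bounds on the initial segments of $\eta$ contradict the anisotropic Sobolev inequality.

\begin{proof}
Write $K=K_{p,d}(\eta) \geq 1$. If $K \geq \min\{p,d\}$ there is nothing to prove, so assume that $K<\min\{p,d\}$. Let $J_a$ consist of the first $a$ points of $\eta$. Testing with $f=\frac12(\one_A+\one_B)$ gives
\begin{equation}\label{eq:test}
m(J_a,J_b) \leq K\big(m(A,B)+2^{1-p}d\,(b-a)\big).
\end{equation}

\emph{Step 1: two test pairs.} Put $t=K/d$, $Q=\{x \in B_1^d:\|x\|_\infty \leq t\}$ and $\theta=(|Q|/|B_1^d|)^{1/d}<1$. For a large integer $R$, let
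$$ A=\Z^d \cap RQ, \qquad B=\{x \in \Z^d:\|x\|_1 \leq R+1,\ \|x\|_\infty \leq tR\}, \qquad P=\partial_d(a). $$
All asymptotics below refer to $R \to \infty$. Let $F_1$ and $F_2$ be the total areas of the slanted and of the axis-parallel facets of $Q$. Up to $o(R^{d-1})$, we have $b-a=R^{d-1}F_1/\sqrt d$ and $m(A,B)=R^{d-1}F_2$. Since $F_1/\sqrt d+tF_2=d|Q|$, it follows from \eqref{eq:asymp} that $b-a+t\,m(A,B)=(\theta+o(1))P$. We apply \eqref{eq:test} to this pair and to the pair $I_a \subset I_{a+P}$, which has no bad edges. This gives
\begin{equation}\label{eq:two}
b-a+\frac{m(J_a,J_b)}{d} \leq \big(\theta+2^{1-p}p+o(1)\big)P, \qquad \frac{m(J_a,J_{a+P})}{d} \leq 2^{1-p}pP.
\end{equation}
In particular, the edge boundary of $J_a$ has size $O(P)$.

\emph{Step 2: smoothing.} Let $\tilde J$ be the union of the unit cubes centred at the points of $J_a$. Let $u$ be the convolution of $\one_{\tilde J}$ with a standard mollifier of width $\sqrt R$. Then $\|u-\one_{\tilde J}\|_1=O(\sqrt RP)=o(a)$ and $\|\nabla^2u\|_1=O(P/\sqrt R)=o(P)$.

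Let $k \geq a$ and let $y' \sim y$. The difference $\one_{J_a}(y')-\one_{J_a}(y)$ is positive only if $y \in J_k\setminus J_a$ or if $y'y$ is a bad edge of the pair $J_a \subseteq J_k$. After convolution, and replacing differences by derivatives, we find for every set $S$ of coordinates that
\begin{equation}\label{eq:smooth}
\int_{\R^d}\max_{i \in S}\Big|\frac{\partial u}{\partial x_i}\Big| \leq k-a+\sum_{i \in S}m_i(J_a,J_k)+o(P).
\end{equation}

\emph{Step 3: a convex body.} Let $n=\lceil 2^{p/2} \rceil$. Divide the coordinates into blocks $S_\alpha$ of sizes $d_\alpha \in [n,2n)$; if $d<2n$, use a single block. For $0<\tau<1$ put
$$ W_k=(1-\tau)B_1^k+\frac{\tau}{k}[-1,1]^k, \qquad W=\prod_\alpha\frac{d_\alpha}{d}\,W_{d_\alpha}. $$
The support function of $W$ is
$$ h_W(v)=(1-\tau)\sum_\alpha\frac{d_\alpha}{d}\max_{i \in S_\alpha}|v_i|+\frac{\tau}{d}\sum_i|v_i|. $$
We use \eqref{eq:smooth} with $k=a+P$ for the blocks and with $k=b$ for single coordinates. By \eqref{eq:two},
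$$ \int h_W(\nabla u) \leq \big(1-\tau(1-\theta)+Cp\,2^{-p/2}+o(1)\big)P. $$
The anisotropic Sobolev inequality (see \cite{cnv}) states that, for every origin-symmetric convex body $W$,
$$ \int h_W(\nabla u) \geq d\,|W|^{1/d}\,\|u\|_{d/(d-1)}. $$
Here $\|u\|_{d/(d-1)}=(1+o(1))a^{1-1/d}$. Letting $R \to \infty$ and using \eqref{eq:asymp},
\begin{equation}\label{eq:wulff}
\big(|W|/|B_1^d|\big)^{1/d} \leq 1-\tau(1-\theta)+Cp\,2^{-p/2}.
\end{equation}

\emph{Step 4: the volume of $W$.} Decompose $W_k$ according to the number $i$ of coordinates of modulus at most $\tau/k$. This gives
$$ \frac{|W_k|}{|B_1^k|}=\sum_{i=0}^k\binom ki\tau^i(1-\tau)^{k-i}\prod_{l<i}\Big(1-\frac lk\Big). $$
We claim that the product is at least $e^{-i(i-1)/k}$. Indeed, $-\log(1-l/k)/l$ increases with $l$, so it suffices to check $i=k$, where the claim is $k^k/k! \leq e^{k-1}$. By Jensen's inequality, $|W_k| \geq e^{-k\tau^2}|B_1^k|$. Hence
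$$ \frac{|W|}{|B_1^d|} \geq e^{-d\tau^2}\,\frac{d!}{d^d}\prod_\alpha\frac{d_\alpha^{d_\alpha}}{d_\alpha!} \geq e^{-d\tau^2}\,(e\sqrt{2n})^{-d/n}, $$
where the last step is trivial for a single block and follows from Stirling's bounds otherwise. So the left-hand side of \eqref{eq:wulff} is at least $1-\tau^2-Cp\,2^{-p/2}$. Taking $\tau=(1-\theta)/2$, we get $(1-\theta)^2 \leq Cp\,2^{-p/2}$.

Ball and Perissinaki \cite{bp} proved that, for $X$ uniform on $B_1^d$,
$$ \mathbb P\big(|X_i| \leq t \text{ for all } i\big) \leq \prod_i\mathbb P(|X_i| \leq t). $$
Since $\mathbb P(|X_i|>t)=(1-t)^d$, this says that $1-\theta \geq (1-t)^d$. Therefore $(1-K/d)^d \leq C\sqrt p\,2^{-p/4}$, which is at most $e^{-p/6}$ when $p$ exceeds a universal $p_0$. For such $p$ we obtain $K \geq d(1-e^{-p/(6d)})$. For $p \leq p_0$ the theorem holds with $c=1/p_0$, because $K \geq 1$.
\end{proof}

\end{document}
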